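\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{natbib,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\osc}{osc}

\title{\textbf{The wetting point of convex gradient interfaces\\ in three and more dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the critical point of the wetting model for real-valued gradient interfaces on $\ZZ^d$, $d\ge3$, for every even convex potential $V$. If $\kappa=\lim_{s\to\infty}V(s)/s$, then a contact reward $\eps$ binds the interface to a hard wall if and only if $\eps>1/(2d\kappa)$. A similar formula holds for every attraction of bounded range. In particular, there is a wetting transition exactly when $V$ is Lipschitz. Its absence was previously known for the Gaussian field, and its presence, without its location, for Lipschitz potentials. The proof uses conditional extreme value theory: the critical point is the limiting mean overshoot of the field at a vertex conditioned to be extreme. We also show that the free energy of the continuous solid-on-solid model vanishes with critical exponent $(2d-1)/(d-1)$, while another potential with the same critical point gives an essential singularity.
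\end{abstract}

\section{Introduction}
An interface above an attractive, impenetrable substrate is subject to two competing effects. It gains energy by touching the substrate, and it gains entropy by moving away to make room for its fluctuations. A \textit{wetting transition} occurs if the attraction prevails only above a strictly positive critical strength. The first questions about such a model are whether the transition exists and where it is. We answer both for real-valued gradient interfaces with an even convex potential $V$, in every dimension $d\ge3$.

In one dimension the problem reduces to the study of random walk excursions \citep{fisher}. For the integer-valued solid-on-solid surface in two dimensions, \citet{chalker} proved that a transition exists, and \citet{lacoin} identified its location and critical behaviour at low temperature. For real-valued heights the answer depends on the potential. \citet{bdz} showed that for $V(s)=s^2/2$ and $d\ge3$ there is no transition: any attraction binds the interface. See \citet{cm} for square-well attractions, and \citet{gl} for precise free energy estimates and for disorder. In contrast, \citet{cv} showed that a transition exists in every dimension if $V$ is Lipschitz, and for the Gaussian field if $d=2$. These results are surveyed in \citet[Section 6]{velenik}.

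They leave open which potentials have a transition when $d\ge3$. To our knowledge this has not been decided for any non-quadratic potential of superlinear growth, even a uniformly convex one, and the critical point has not been identified for any Lipschitz potential. Recent refinements of the theory of hard walls \citep{flw,lishi} concern Gaussian fields.

Our starting point is that an interface far from the wall touches it only at its extremes. We study these by the method of \citet{cp}. They condition one variable of a graphical model to be extreme, control the variables on a separating set under this conditioning, and pass to the limit in the transition kernel across that set. The lattice is not decomposable, so their theorems do not apply, but the method can be carried out with the neighbours of a vertex as the separator. It shows that the overshoot of a high level is asymptotically exponential with mean $1/(2d\kappa)$, where $\kappa$ is the slope of $V$ at infinity. The wall replaces the overshoot by a contact of weight $\eps$, and Theorem~\ref{thm:wet} states that the critical point is exactly where the two balance.

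\citet{cp} also normalize by the random values on the separator, which yields their independent \textit{tail noise}. Applied to a pair of adjacent vertices, this device gives the order of the joint tail in the continuous solid-on-solid model. From it we obtain the critical exponent.

Section~\ref{sec:background} defines the models and gives two preliminary results. Section~\ref{sec:main} contains the tail limit and the formula for the critical point, and Section~\ref{sec:examples} treats examples. Appendix~\ref{app:tools} lists the standard facts that we use. Proofs are in Appendices~\ref{app:proofs} and~\ref{app:examples}.

\subsection{Some notation}
We write $x\sim y$ for nearest neighbours in $\ZZ^d$, and $B_N=[-N,N]^d\cap\ZZ^d$. A site is even or odd according to the sum of its coordinates. Each edge $e=(x,y)$ has a fixed orientation, and $\nabla\phi(e)=\phi_y-\phi_x$. The $\ell^2$ norm is $\|\cdot\|$, and $s^\pm=\max(\pm s,0)$. For a vector $a$, $\osc a=\max_ia_i-\min_ia_i$. The right derivative of $V$ is $V'$. Constants $c,C>0$ may change from line to line. They never depend on the domain, on the sites considered or on the threshold $t$. Throughout, $d\ge3$.

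\section{Background}\label{sec:background}
\subsection{Gradient fields as graphical models}
\begin{description}
\item[Assumption $A_0$.] \emph{The function $V:\RR\to[0,\infty)$ is even, convex and not identically zero, and $V(0)=0$.}
\end{description}
No smoothness, strict convexity or growth bound is assumed. Set
\[
\kappa=\lim_{s\to\infty}V(s)/s\in(0,\infty],\qquad \lambda=2d\kappa .
\]
Then $V'(s)\uparrow\kappa$, and $V$ is Lipschitz, with constant $\kappa$, exactly when $\kappa<\infty$.

For a finite set $\Lambda\subset\ZZ^d$, let $H_\Lambda(\phi)$ be the sum of $V(\nabla\phi(e))$ over the edges that meet $\Lambda$. We write $H$ for the sum over all edges. The gradient field on $\Lambda$ has law
\[
\PP_\Lambda(\dd\phi)=Z_\Lambda^{-1}e^{-H_\Lambda(\phi)}\prod_{x\in\Lambda}\dd\phi_x,\qquad \phi=0\text{ outside }\Lambda .
\]
It is symmetric, log-concave and Markov with respect to the lattice. Given all other heights, $\phi_x$ has density proportional to
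\begin{equation}\label{eq:kernel}
w(s)=\exp\Big\{-\sum_{y\sim x}V(s-\phi_y)\Big\}.
\end{equation}
We call $\Lambda$ \textit{admissible} if it contains all neighbours of each of its odd sites. This technical condition does not appear in the results on wetting.

\begin{proposition}\label{prop:loc}
Under Assumption $A_0$, the following hold.
\begin{enumerate}
\item[$(i)$] $\EE_\Lambda\phi_x^2\le C$ for all admissible $\Lambda$ and all $x$.
\item[$(ii)$] For every $K>0$ there is an $n$ such that $\PP_\Lambda(\min_{x\in A}\phi_x>t)\le e^{-Kt}$ for all $t\ge0$, all admissible $\Lambda$ and all finite sets $A$ of at least $n$ odd sites.
\end{enumerate}
\end{proposition}

Variance bounds such as $(i)$ were obtained under various conditions on $V$ by \citet{bll}, \citet{bfl}, \citet{mp} and \citet{sellke}. Since we need both parts under $A_0$ alone, we give a proof in Appendix~\ref{app:loc}. It follows the approach of \citet{mp}, after the even sites have been integrated out as in \citet{cd}.

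\subsection{The wetting model}
\begin{description}
\item[Assumption $A_1$.] \emph{The attraction $\rho$ is a probability measure on $[0,\infty)$ with compact support.}
\end{description}
For $\eps\ge0$ let $\nu_\eps(\dd s)=1_{\{s>0\}}\dd s+\eps\rho(\dd s)$, and define
\[
Z^{+,\eps}_\Lambda=\int e^{-H_\Lambda(\phi)}\prod_{x\in\Lambda}\nu_\eps(\dd\phi_x),\qquad \phi=0\text{ outside }\Lambda .
\]
The usual choices are $\delta$-pinning, where $\rho=\delta_0$, and the square well, where $\rho$ is uniform on $[0,a]$. Let $\underline f(\eps)$ and $\overline f(\eps)$ be the lower and upper limits, as $N\to\infty$, of the free energy
\[
|B_N|^{-1}\log\big(Z^{+,\eps}_{B_N}/Z^{+,0}_{B_N}\big)\ge0 .
\]
The interface is \textit{bound} if $\underline f(\eps)>0$ and \textit{unbound} if $\overline f(\eps)=0$. There is a wetting transition if it is unbound for some $\eps>0$. Define
\begin{equation}\label{eq:epsc}
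\eps_c=\Big\{\lambda\int e^{\lambda s}\rho(\dd s)\Big\}^{-1}\quad\text{if }\kappa<\infty,\qquad \eps_c=0\quad\text{if }\kappa=\infty .
\end{equation}

\begin{proposition}\label{prop:compare}
Under Assumptions $A_0$ and $A_1$, $Z^{+,\eps}_\Lambda\le Z_\Lambda$ for all finite $\Lambda$ and all $\eps\le\eps_c$.
\end{proposition}

The proof, in Appendix~\ref{app:compare}, is an elementary comparison in the spirit of \citet{chalker} and \citet{cv}. Our main task is to show that it is sharp.

\subsection{Conditional extreme value theory}
For a random vector with exponential tails, the theory of \citet{ht} and \citet{hr} describes the law of the suitably normalized vector when one component exceeds a high level $t$. In the limit, the overshoot of that component is exponential and independent of the rest. In a graphical model the analysis splits into two parts \citep{cp}. One locates the variables on a separator under the conditioning, and one proves convergence of the kernel, uniformly over the separator values so found.

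For a gradient field, the neighbours of $v$ separate it from the rest of the lattice, and the kernel \eqref{eq:kernel} is explicit. The law of the separator is not explicit, and it reflects the long-range dependence of the field. Proposition~\ref{prop:loc} is what allows us to control it.

\section{Extremes and wetting of gradient fields}\label{sec:main}
\subsection{The tail limit at a vertex}
We use the convention $1/\infty=0$.

\begin{theorem}\label{thm:tail}
Under Assumption $A_0$, the following hold uniformly over admissible $\Lambda$ and $v\in\Lambda$.
\begin{enumerate}
\item[$(i)$] As $t\to\infty$, the law of $\phi_v-t$ given $\phi_v>t$ converges weakly to that of $E/\lambda$, where $E$ is unit exponential, and its mean converges to $1/\lambda$. Moreover, $\PP_\Lambda(\phi_v>t)\ge p(t)$ for $t\ge0$, where $p(t)>0$. If $\kappa<\infty$, one can take $p(t)=e^{-\lambda t}/2$.
\item[$(ii)$] If $\kappa<\infty$, then for every $\eta\in(0,1)$ there are $c,C>0$ such that
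\[
\PP_\Lambda\Big(\max_{y\sim v}\phi_y>\eta t~\Big|~\phi_v>t\Big)\le Ce^{-ct},\qquad t\ge0 .
\]
\end{enumerate}
\end{theorem}

For Lipschitz potentials an extreme vertex thus leaves its separator behind. When all neighbours are at most $\eta t$, the slope of $-\log w$ on $(t,\infty)$ lies between $2dV'((1-\eta)t)$ and $\lambda$. The kernel therefore has the same exponential limit for all such separator values. The proof is in Appendix~\ref{app:tail}.

\subsection{The wetting point}
We can now state our main result.

\begin{theorem}\label{thm:wet}
Let $d\ge3$, let Assumptions $A_0$ and $A_1$ hold, and let $\eps_c$ be given by \eqref{eq:epsc}. Then
\[
\overline f(\eps)=0\quad\text{for }\eps\le\eps_c,\qquad \underline f(\eps)>0\quad\text{for }\eps>\eps_c .
\]
In particular, there is a wetting transition if and only if $V$ is Lipschitz. In that case $\eps_c=1/(2d\kappa)$ for $\delta$-pinning, and $\eps_c=a/(e^{2d\kappa a}-1)$ for the square well of width $a$.
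\end{theorem}

The proof is in Appendix~\ref{app:wet}. As in \citet{gl} and \citet{lacoin}, we raise the boundary condition and apply Jensen's inequality. Theorem~\ref{thm:tail} then determines the sign of the leading term.

\begin{remark}\normalfont
The restriction $d\ge3$ is needed. The planar Gaussian field has $\kappa=\infty$, yet it has a wetting transition \citep{cv}. We do not treat $d=2$.
\end{remark}

\section{Examples}\label{sec:examples}
\subsection{Superlinear potentials}
Theorem~\ref{thm:wet} rules out a transition for every uniformly convex potential, for $V(s)=|s|^p$ with $p>1$, and for $V(s)=|s|\log(1+|s|)$. The dividing line is linear growth, and quadratic growth plays no special role. Changing $V$ on a bounded interval, within $A_0$ and up to an additive constant, does not move the critical point.

\subsection{The continuous solid-on-solid model}
Let $V(s)=|s|$ and $\rho=\delta_0$, so that $\eps_c=1/(2d)$.

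\begin{proposition}\label{prop:sos}
For all sufficiently small $\eps-\eps_c>0$,
\[
c\,(\eps-\eps_c)^{(2d-1)/(d-1)}\le\underline f(\eps)\le\overline f(\eps)\le C\,(\eps-\eps_c)^{(2d-1)/(d-1)} .
\]
\end{proposition}

The exponent comes from balancing single contacts, whose probability decays at rate $2d$ in the height, against adjacent pairs, for which the rate is $4d-2$. It equals $1/(1-\eta)$, where $\eta=2d/(4d-2)$ plays the role of the tail dependence coefficient of \citet{lt}. The same balance gives the cubic behaviour found by \citet{lacoin} for integer heights in $d=2$.

\subsection{The area potential}
Let $V(s)=(1+s^2)^{1/2}-1$ and $\rho=\delta_0$. Again $\eps_c=1/(2d)$, but now the kernel approaches its limit only at a polynomial rate.

\begin{proposition}\label{prop:area}
For all sufficiently small $\eps-\eps_c>0$,
\[
\exp\{-C(\eps-\eps_c)^{-1/2}\}\le\underline f(\eps)\le\overline f(\eps)\le\exp\{-c(\eps-\eps_c)^{-1/2}\}.
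\]
\end{proposition}

Thus $\kappa$ determines the location of the transition but not its order.

\appendix
\section{Lattice geometry and standard inequalities}\label{app:tools}
\begin{description}
\item[(F1)] Two sites are $*$-adjacent if their $\ell^\infty$ distance is one. At most $C^k$ $*$-connected sets of size $k$ contain a given site. For a finite $*$-connected set $\Gamma$, let $\partial\Gamma$ consist of the sites that are $*$-adjacent to $\Gamma$ and lie in the infinite nearest-neighbour component of $\ZZ^d\setminus\Gamma$. Then $\partial\Gamma$ is nearest-neighbour connected \citep{kesten,timar}.

\item[(F2)] There is a random infinite self-avoiding nearest-neighbour path from the origin that visits $y$ with probability $g(y)\le C(1+|y|)^{1-d}$. It is obtained by following a uniformly oriented ray \citep[Chapter 2]{lp}. Since $d\ge3$, $\|g\|<\infty$.

\item[(F3)] If a finite set contains a connected set of $k\le3$ sites, then at least $2d+(k-1)(2d-2)$ edges leave it. Indeed, it meets at least $kd-(k-1)$ axis-parallel lines, and each contains two such edges.

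\item[(F4)] The Pr\'ekopa--Leindler inequality states that $\int F\ge(\int F_1\int F_2)^{1/2}$ for non-negative measurable functions with $F((x+y)/2)\ge\{F_1(x)F_2(y)\}^{1/2}$ for all $x,y$. Marginals of log-concave functions are log-concave \citep{prekopa}. If $X$ has a symmetric log-concave density, then $\bar F(t)=\PP(X>t)$ is log-concave and $\bar F(0)=1/2$. Hence
\begin{equation}\label{eq:lc}
\bar F(t+u)\le\bar F(t)\{2\bar F(t)\}^{u/t},\qquad t,u>0 .
\end{equation}
In particular, $\bar F(b)\le1/4$ implies $\bar F(t)\le2^{-t/b}$ for all $t\ge0$.

\item[(F5)] Since $V$ is convex, $\PP_\Lambda$ satisfies the FKG lattice condition, so increasing events are positively correlated \citep{preston}.
\end{description}

\section{Proofs}\label{app:proofs}
\subsection{Subsidiary results}
Write $z=\int e^{-V(s)}\dd s<\infty$.

\begin{lemma}\label{lem:edge}
Let $\Lambda$ be finite.
\begin{enumerate}
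\item[$(i)$] For every finite set $F$ of edges and $\theta\in[0,1)$,
\[
\EE_\Lambda\exp\Big\{\theta\sum_{e\in F}V(\nabla\phi(e))\Big\}\le(1-\theta)^{-|F|}.
\]
\item[$(ii)$] If $x\in\Lambda$ has a neighbour outside $\Lambda$, then $Z_\Lambda\le zZ_{\Lambda\setminus\{x\}}$. Hence $Z_\Lambda\le z^{|\Lambda|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\PP^\theta$ be the field with $V$ replaced by $(1-\theta)V$ on $F$. If $e\in F$ meets $\Lambda$, then $\nabla\phi(e)$ has density proportional to $e^{-(1-\theta)V}\ell$, where $\ell(s)$ is the integral of the remaining edge weights over $\{\nabla\phi(e)=s\}$. The function $\ell$ is even and log-concave, so it is non-increasing in $|s|$, whereas $V$ is non-decreasing in $|s|$. Therefore
\[
\EE^\theta V(\nabla\phi(e))\le\frac{\int Ve^{-(1-\theta)V}}{\int e^{-(1-\theta)V}}\le\frac1{1-\theta},
\]
where the last step uses $V(s)\le sV'(s)$ and integration by parts. Edges that do not meet $\Lambda$ contribute nothing. The logarithmic derivative in $\theta$ of the left side of $(i)$ is $\sum_{e\in F}\EE^\theta V(\nabla\phi(e))$, so $(i)$ follows by integration.

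For $(ii)$, take $\theta=0$ and an edge joining $x$ to the outside. Then $Z_\Lambda=\int e^{-V}\ell\le z\,\ell(0)=zZ_{\Lambda\setminus\{x\}}$.
\end{proof}

Integrating out one height creates strict convexity even if $V$ has none. Let $\omega(s)=\min(s^2,|s|)$ and
\[
U(a)=-\log\int\exp\Big\{-\sum_{i=1}^{2d}V(s-a_i)\Big\}\dd s,\qquad a\in\RR^{2d}.
\]

\begin{lemma}\label{lem:convex}
For every $M>0$ there is a $c_M>0$ such that, if $\osc a\le2M$, then
\[
U(a+\xi)+U(a-\xi)-2U(a)\ge c_M\,\omega(\osc\xi)\qquad\text{for all }\xi\in\RR^{2d}.
\]
\end{lemma}

\begin{proof}
By (F4), $U$ is convex. The left side is thus convex in $\xi$ and vanishes at $0$, so it suffices to treat $\osc\xi\le1$. Adding a constant to all coordinates does not change $U$. We may therefore assume that $a+\tau\xi\in[-M-1,M+1]^{2d}$ for $|\tau|\le1$.

Suppose first that $V$ is smooth, with $V'$ and $V''$ bounded. For $b$ in this cube, let $S$ have density proportional to $\exp\{-\sum_iV(s-b_i)\}$. For $i\ne j$,
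\[
-\partial_i\partial_jU(b)=c_{ij}:=\operatorname{Cov}\{V'(S-b_i),V'(S-b_j)\}.
\]
The rows of the Hessian sum to zero, so its quadratic form is $\sum_{i<j}c_{ij}(\xi_i-\xi_j)^2$.

Fix $s_0>0$ with $c_0=\{V(s_0)-V(0)\}/s_0>0$, and put $T=M+1+s_0$. Each function $V'(\cdot-b_i)$ is non-decreasing, at least $c_0$ on $(T,\infty)$ and at most $-c_0$ on $(-\infty,-T)$. Writing the covariance with two independent copies of $S$ gives
\[
c_{ij}\ge4c_0^2\,\PP(S>T)\,\PP(S<-T)\ge4c_0^2z^{-2}e^{-4dV(2T+1)}.
\]
Integration along the segment from $a-\xi$ to $a+\xi$ proves the claim with this constant. The normalization $V(0)=0$ was not used.

In general, let $V_k$ be the convolution of $\inf_u\{V(u)+k|\cdot-u|\}$ with an even mollifier supported in $[-1/k,1/k]$. These functions are non-negative, even, convex and smooth, with bounded first and second derivatives. They converge to $V$ locally uniformly and satisfy $V_k(s)\ge c|s|-C$ uniformly in $k$. By dominated convergence, both $U$ and the constant above pass to the limit.
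\end{proof}

\subsection{Proof of Proposition \ref{prop:loc}}\label{app:loc}
\textit{Step 1: a bound for convex sets.} Since $\Lambda$ is admissible, every edge meeting $\Lambda$ has its even endpoint in $\Lambda$. The heights at the odd sites of $\Lambda$ therefore have density $e^{-\Phi}$, where
\[
\Phi(\phi)=\sum_{x\in\Lambda\text{ even}}U\big((\phi_y)_{y\sim x}\big)+\text{constant}.
\]
Put $\Delta(\phi,\xi)=\Phi(\phi+\xi)+\Phi(\phi-\xi)-2\Phi(\phi)\ge0$. For every closed convex set $\KK$ of configurations on these sites,
\begin{equation}\label{eq:PL}
\PP_\Lambda(\KK)\le\EE_\Lambda\exp\Big\{-\tfrac12\inf_{\xi\in\KK}\Delta(\phi,\xi)\Big\}.
\end{equation}
Indeed, apply (F4) to $F_1=e^{-\Phi}1_\KK$, $F_2=e^{-\Phi}1_{-\KK}$ and $F=\exp\{-\Phi-\frac12\inf_{\xi\in\KK}\Delta(\cdot,\xi)\}$. The hypothesis holds because half the difference of a point of $\KK$ and a point of $-\KK$ lies in $\KK$. By symmetry, $\int F_1=\int F_2$.

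\medskip\noindent\textit{Step 2: bad sites.} Fix a large $M$. A site is \textit{bad} if $|\nabla\phi(e)|>M$ for some edge at that site, and \textit{good} otherwise. An edge is good if both endpoints are good. Set $\xi=0$ at odd sites outside $\Lambda$, and define $\xi$ at each even site as the mean over its neighbours. Then $\xi$ has finite support, and $\nabla\xi$ vanishes on edges whose even endpoint is outside $\Lambda$. Lemma~\ref{lem:convex} gives, with a new $c_M>0$,
\begin{equation}\label{eq:Delta}
\Delta(\phi,\xi)\ge c_M\sum_{e\text{ good}}\omega(\nabla\xi(e)).
\end{equation}

If $k$ given sites are bad, the at most $2dk$ edges meeting them carry energy at least $kV(M)/2$. By Lemma~\ref{lem:edge} with $\theta=1/2$, this has probability at most $q^k$, where $q=4^de^{-V(M)/4}$. A \textit{cluster} is a $*$-connected component of the finite set of bad sites. By (F1), a given site lies in a cluster of size at least $k$ with probability at most $(Cq)^k$.

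Call $x$ \textit{exposed} if it lies in the infinite component of $\ZZ^d\setminus\Gamma$ for every cluster $\Gamma$. Otherwise some cluster meets both half-lines from $x$ parallel to the first axis. It then contains $x+(k,0,\dots,0)$ and has at least $k+1$ sites, for some $k\ge0$. Summing over $k$ gives, for large $M$,
\begin{equation}\label{eq:exposed}
\PP_\Lambda(x\text{ is not exposed})\le Cq .
\end{equation}

\medskip\noindent\textit{Step 3: paths that avoid bad sites.} Let $x$ be exposed, and let $\gamma$ be an infinite self-avoiding path from $x$. Follow $\gamma$ until it is about to enter a cluster $\Gamma$. The current site is joined to $x$ by good sites, so it lies in $\partial\Gamma$. The site of $\gamma$ after its last visit to $\Gamma$ also lies in $\partial\Gamma$. By (F1) we can join the two within $\partial\Gamma$, which consists of good sites. Continuing in this way and erasing loops, we obtain an infinite path of good edges from $x$.

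Let $I(e,y)=1$ if $y$ is an endpoint of $e$, or if $y$ lies in a cluster $\Gamma$ such that $\partial\Gamma$ contains both endpoints of $e$. Let $I(e,y)=0$ otherwise. Summing $\nabla\xi$ along the new path gives
\[
|\xi_x|\le\sum_{e\text{ good}}|\nabla\xi(e)|\sum_{y\in\gamma}I(e,y).
\]
Let $A$ be a finite set of odd sites, and $A'$ the set of its exposed sites. Put
\[
g_A(y)=|A|^{-1}\sum_{x\in A}g(y-x),\qquad J(e)=\sum_yg_A(y)I(e,y),\qquad L(\xi)=|A|^{-1}\sum_{x\in A'}|\xi_x| .
\]
We average over the random path of (F2), started at each $x\in A'$. We then use \eqref{eq:Delta} and the inequality $\tau|s|\le\omega(s)+\tau^2$ with $\tau=J(e)/\|J\|\in[0,1]$. This gives
\[
L(\xi)\le\sum_{e\text{ good}}J(e)|\nabla\xi(e)|\le\|J\|\,\{\Delta(\phi,\xi)/c_M+1\}.
\]
For large $M$, Step 2 shows that $\EE_\Lambda I(e,y)\le Ce^{-\operatorname{dist}(e,y)}$. The inequalities of Minkowski and Young then give $\EE_\Lambda\|J\|^2\le C\|g_A\|^2$. By \eqref{eq:PL}, for all $b,r>0$,
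\begin{equation}\label{eq:master}
\PP_\Lambda(\KK)\le\PP_\Lambda\Big(\inf_{\xi\in\KK}L(\xi)<b\Big)+\frac{C\|g_A\|^2}{r^2}+\exp\Big\{-\frac{c_M}2\Big(\frac br-1\Big)\Big\}.
\end{equation}

\medskip\noindent\textit{Step 4: conclusion.} Let $x\in\Lambda$ be odd, $A=\{x\}$ and $\KK=\{\xi_x\ge b\}$. By \eqref{eq:exposed}, the first term in \eqref{eq:master} is at most $Cq$. Choosing $M$, $r$ and $b$ large, in this order, gives $\PP_\Lambda(\phi_x\ge b)\le1/4$. By (F4), part $(i)$ holds at odd sites. Lemma~\ref{lem:edge} bounds the second moments of the gradients, so it also holds at even sites.

For $(ii)$ we may assume $A\subset\Lambda$. Let $X=|A|^{-1}\sum_{x\in A}\phi_x$ and $2b=(\log2)/K$. By $(i)$ there is a constant $B$ such that $|A|^{-1}\sum_{x\in A}\phi_x^2>B$ with probability at most $1/16$. Take
\[
\KK=\Big\{\xi:\ |A|^{-1}\sum_{x\in A}\xi_x\ge2b,\ \ |A|^{-1}\sum_{x\in A}\xi_x^2\le B\Big\}.
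\]
On $\KK$, the Cauchy--Schwarz inequality gives $L(\xi)\ge2b-(B|A\setminus A'|/|A|)^{1/2}$. By \eqref{eq:exposed} and Markov's inequality, we can choose $M$ so that the first term in \eqref{eq:master} is at most $1/16$. We then choose $r$ so small that the third term is at most $1/16$. For every $m$,
\[
\|g_A\|\le|A|^{-1/2}\sum_{y\in B_m}g(y)+\|g1_{B_m^c}\|,
\]
so the second term is at most $1/16$ once $|A|$ is large enough. Hence $\PP_\Lambda(X\ge2b)\le1/4$, and (F4) gives $\PP_\Lambda(X>t)\le e^{-Kt}$. \qed

\subsection{Proof of Proposition \ref{prop:compare}}\label{app:compare}
The claim is clear for $\eps=0$, so let $\kappa<\infty$. Whatever the neighbouring heights, $\log w$ in \eqref{eq:kernel} is $\lambda$-Lipschitz. Thus $w(s)\le w(0)e^{\lambda s}$ for $s\ge0$, and $w(s)\ge w(0)e^{\lambda s}$ for $s\le0$. For $\eps\le\eps_c$ this gives
\[
\eps\int w\,\dd\rho\le\frac{w(0)}\lambda\le\int_{-\infty}^0w(s)\,\dd s,\qquad\text{so}\qquad\int w\,\dd\nu_\eps\le\int_\RR w(s)\,\dd s .
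\]
Now replace $\nu_\eps$ by Lebesgue measure at one site after another. \qed

\subsection{Proof of Theorem \ref{thm:tail}}\label{app:tail}
We begin with a bound on joint tails.

\begin{lemma}\label{lem:joint}
For every $\kappa'\in(0,\kappa)$ there is a $C$ with the following property. If $\Lambda$ is admissible, $S$ is a connected set of $k\le3$ sites, $v\in S$ and $0\le s\le t$, then
\[
\PP_\Lambda\big(\phi_v>t,\ \phi_y>s\text{ for all }y\in S\big)\le Ce^{-\kappa'Q},\qquad Q=2dt+(k-1)(2d-2)s .
\]
\end{lemma}

\begin{proof}
Choose $\kappa''<\kappa$ and $\theta,\eta\in(0,1)$ with $\theta\kappa''(1-3\eta)\ge\kappa'$. Take $n$ from Proposition~\ref{prop:loc} with $K=6d\kappa'/\eta$, and put $n_0=(2d+1)n$. On the event in question, let $D$ be the connected component of $v$ in $\{\phi>\eta t\}$.

Suppose that $|D|\ge n_0$. Then $D$ contains a connected set of $n_0$ sites that includes $v$. There are boundedly many such sets, and each has at least $n$ odd sites. This case has probability at most $Ce^{-K\eta t}\le Ce^{-\kappa'Q}$.

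Suppose that $|D|<n_0$, and let $F$ be the set of edges meeting $v+B_{n_0}$. For $u\in(\eta t,t)$, the set $D\cap\{\phi>u\}$ contains $v$, and it contains $S$ if $u<s$. Every edge leaving it belongs to $F$ and crosses the level $u$. Integrating (F3) over $u$ gives
\[
\sum_{e\in F}|\nabla\phi(e)|\ge Q-6d\eta t\ge(1-3\eta)Q .
\]
Since $V(u)\ge\kappa''|u|-C$ and $|F|$ is bounded, Lemma~\ref{lem:edge} shows that this has probability at most $C\exp\{-\theta\kappa''(1-3\eta)Q\}$.
\end{proof}

Let $\bar F(t)=\PP_\Lambda(\phi_v>t)$. Lemma~\ref{lem:joint} with $k=1$, together with \eqref{eq:lc}, shows that for every $\lambda'<\lambda$ and all sufficiently large $t$,
\[
\bar F(t+u)\le e^{-\lambda'u}\bar F(t),\qquad u\ge0 .
\]
If $\kappa<\infty$, raising $\phi_v$ by $u$ increases the energy by at most $\lambda u$. Hence $\bar F(t+u)\ge e^{-\lambda u}\bar F(t)$, and in particular $\bar F(t)\ge e^{-\lambda t}/2$. These bounds give the convergence of the law and of the mean in $(i)$.

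If $\kappa=\infty$, Proposition~\ref{prop:loc} shows that all neighbouring heights lie in a fixed bounded interval with probability at least $1/2$. On that event the kernel \eqref{eq:kernel} gives $(t,\infty)$ a probability bounded below in terms of $t$. This completes $(i)$.

For $(ii)$, Lemma~\ref{lem:joint} with $k=2$ and $s=\eta t$ bounds the conditional probability by
\[
C\exp\big[2d\kappa t-\kappa'\{2d+(2d-2)\eta\}t\big].
\]
It remains to take $\kappa'$ close to $\kappa$. \qed

\subsection{Proof of Theorem \ref{thm:wet}}\label{app:wet}
Let $\Lambda_N$ be $B_{N-1}$ with the odd sites of $B_{N-1}\setminus B_{N-2}$ removed. This set is admissible. Let $Z^{+,\eps}_\Lambda(h)$ be defined like $Z^{+,\eps}_\Lambda$, but with height $h$ outside $\Lambda$.

\begin{lemma}\label{lem:bc}
$(i)$ We have $\log(Z^{+,0}_{B_N}/Z_{B_N})=o(N^d)$.

$(ii)$ If $\kappa<\infty$ or $\rho=\delta_0$, then for every fixed $h\ge0$,
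\[
\underline f(\eps)\ge\liminf_{N\to\infty}|\Lambda_N|^{-1}\log\big\{Z^{+,\eps}_{\Lambda_N}(h)/Z_{\Lambda_N}\big\}.
\]
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_N$ and $R=B_N\setminus\Lambda$, so that $|R|\le CN^{d-1}$. Removing the sites of $R$ from the outside inwards, Lemma~\ref{lem:edge} gives
\begin{equation}\label{eq:chain}
Z^{+,0}_{B_N}\le Z_{B_N}\le z^{|R|}Z_\Lambda .
\end{equation}
Below, $u$ ranges over $(0,1)^R$ and is zero off $R$.

$(i)$ Let $r_x$ be the graph distance from $x$ to $\Lambda^c$, and fix $\theta\in(0,1/2)$. For $\phi$ vanishing off $\Lambda$, put $\psi=(1-\theta)\phi+\theta(r+u)$. Convexity gives $H(\psi)\le H(\phi)+C\theta N^d$. If $\phi>-\theta r$ on $\Lambda$, then $\psi>0$ on $B_N$. The map $(\phi,u)\mapsto\psi$ is injective, so by (F5),
\[
Z^{+,0}_{B_N}\ge(1-\theta)^{|\Lambda|}\theta^{|R|}e^{-C\theta N^d}Z_\Lambda\prod_{x\in\Lambda}\PP_\Lambda(\phi_x>-\theta r_x).
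\]
By symmetry and Proposition~\ref{prop:loc}, each probability is at least $\max\{1/2,\,1-C(\theta r_x)^{-2}\}$. The product is therefore $e^{-o(N^d)}$. Now use \eqref{eq:chain}, and let $N\to\infty$ and then $\theta\to0$.

$(ii)$ Extend a configuration on $\Lambda$ to a configuration $\chi$ equal to $h$ on $R$ and to $0$ off $B_N$. Then $H(\chi)\le H_\Lambda(\chi)+O(N^{d-1})$. If $\kappa<\infty$, put $\psi=\chi+u$. Otherwise $\rho=\delta_0$, and we put $\psi=(1-\theta)\chi+\theta u$ with $\theta=1/N$. In both cases $H(\psi)\le H(\chi)+O(N^{d-1})$, by the Lipschitz property or by convexity.

In the second case the atom at $0$ is preserved, and the change of variables costs a factor no smaller than $(1-\theta)^{|\Lambda|}\theta^{|R|}$. In both cases, therefore, $Z^{+,\eps}_{B_N}\ge e^{-o(N^d)}Z^{+,\eps}_\Lambda(h)$. Together with \eqref{eq:chain}, this proves the claim.
\end{proof}

Proposition~\ref{prop:compare} and Lemma~\ref{lem:bc}$(i)$ show that $\overline f(\eps)=0$ for $\eps\le\eps_c$. From now on let $\eps>\eps_c$ and $\Lambda=\Lambda_N$.

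Suppose that $\rho$ is supported in $[0,a]$. Let $t>0$, let $\phi$ have law $\PP_\Lambda$, and put $\psi=t+a-\phi$. Then $\psi$ is the field without a wall and with boundary height $t+a$. Let
\[
A=\{x:\psi_x\le a\}=\{x:\phi_x\ge t\}\subset\Lambda .
\]
Write $H_A(s)$ for the energy of the edges meeting $A$, with heights $s$ on $A$ and $\psi$ elsewhere. Set
\[
W=\int_{(-\infty,a]^A}e^{-H_A(s)}\dd s,\qquad W^+=\int_{[0,a]^A}e^{-H_A(s)}\prod_{x\in A}\nu_\eps(\dd s_x).
\]
On $(a,\infty)$, the measure $\nu_\eps$ is Lebesgue measure. We decompose both partition functions according to $A$ and the heights off $A$, and apply Jensen's inequality:
\begin{equation}\label{eq:jensen}
\log\frac{Z^{+,\eps}_\Lambda(t+a)}{Z_\Lambda}=\log\EE_\Lambda\frac{W^+}W\ge\EE_\Lambda\log\frac{W^+}W .
\end{equation}

\medskip\noindent\textit{The case $\kappa=\infty$.} First let $\rho=\delta_0$ and $a=0$. Given $A$ and the heights off $A$, the vector $\psi_A$ has density $\pi=e^{-H_A}/W$ on $(-\infty,0]^A$. The heights off $A$ are positive, so $H_A$ is smallest at $s=0$. Hence
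\[
W^+/W=\eps^{|A|}\pi(0)\ge\eps^{|A|}\pi(\psi_A).
\]
For $\beta>0$, the relative entropy of $\pi$ with respect to the density $\prod_{x\in A}\beta e^{\beta s_x}$ is non-negative. Thus $\int\pi\log\pi\ge\sum_{x\in A}(\log\beta-\beta\int|s_x|\pi)$. Taking expectations,
\[
\EE_\Lambda\log\frac{W^+}W\ge\sum_{x\in\Lambda}\PP_\Lambda(\phi_x>t)\big\{\log(\eps\beta)-\beta\,\EE_\Lambda(\phi_x-t\mid\phi_x>t)\big\}.
\]
Take $\beta=e^2/\eps$. By Theorem~\ref{thm:tail}$(i)$, we can fix $t$ so that every mean overshoot is at most $1/\beta$. Lemma~\ref{lem:bc}$(ii)$ and \eqref{eq:jensen} then give $\underline f(\eps)\ge p(t)>0$.

Now let $\rho$ be any attraction supported in $[0,a]$. For $s\in[0,a]$ and $b\ge0$ we have $V(s-b)\le V(a)+V(b)$. So, whenever the neighbouring heights are non-negative, $\int w\,\dd\rho\ge e^{-2dV(a)}w(0)$. Comparing site by site, $Z^{+,\eps}_{B_N}$ is at least the partition function for $\delta$-pinning of strength $\eps e^{-2dV(a)}$. Hence $\underline f(\eps)>0$.

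\medskip\noindent\textit{The case $\kappa<\infty$.} Take $a>0$. Both $W$ and $W^+$ factorize over the connected components $D$ of $A$, with factors $W_D$ and $W_D^+$. For $s\le a<b$, convexity gives $V(b-s)\ge V(b-a)+V(a-s)$. By Lemma~\ref{lem:edge},
\[
W_D\le e^{-H_D(a,\dots,a)}Z_D\le e^{-H_D(a,\dots,a)}z^{|D|}.
\]
Keeping only the Lebesgue part of $\nu_\eps$, the Lipschitz property gives $W^+_D\ge e^{-H_D(a,\dots,a)}(ae^{-\lambda a})^{|D|}$. So every component satisfies
\begin{equation}\label{eq:crude}
\log(W^+_D/W_D)\ge-C|D| .
\end{equation}

Call $x\in A$ \textit{isolated} if $\phi_y\le t/2$ for all $y\sim x$. Then $\{x\}$ is a component of $A$. On $(-\infty,a)$, the logarithm of $w(s)=\exp\{-\sum_{y\sim x}V(\psi_y-s)\}$ has slope between $\lambda_t=2dV'(t/2)$ and $\lambda$. Put
\[
\gamma_t=\eps\int e^{\lambda_ts}\rho(\dd s)-\frac1{\lambda_t}.
\]
If $\lambda_t\ge\lambda/2$ and $\gamma_t\ge0$, then
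\[
\frac{W^+_{\{x\}}}{W_{\{x\}}}=1+\frac{\eps\int w\,\dd\rho-\int_{-\infty}^0w}{\int_{-\infty}^aw}\ge1+\frac{\gamma_t}{2/\lambda+ae^{\lambda a}}=1+c\gamma_t .
\]
We use this for isolated sites and \eqref{eq:crude} for all other components. By Theorem~\ref{thm:tail}, each site of $\Lambda$ belongs to $A$ with probability at least $e^{-\lambda t}/2$. Given that it does, it is isolated with probability at least $1-Ce^{-ct}$. Hence there are $t_0$, $c$ and $C$, independent of $\eps$, such that
\begin{equation}\label{eq:lower}
\underline f(\eps)\ge\tfrac12e^{-\lambda t}\big\{\tfrac12\log(1+c\gamma_t)-Ce^{-ct}\big\}\qquad\text{if }t\ge t_0\text{ and }\gamma_t\ge0 .
\end{equation}
When the bracket is negative, this holds trivially. As $t\to\infty$, $\gamma_t\to(\eps/\eps_c-1)/\lambda>0$, so the right side is positive for large $t$. \qed

\section{Proofs for specific examples}\label{app:examples}
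\subsection{The continuous solid-on-solid model}
\begin{proof}[Proof of Proposition \ref{prop:sos}]
Put $\delta=\log(2d\eps)$, which is comparable to $\eps-\eps_c$. If $\psi=t\ge0$ off $\Lambda$, then
\[
H_\Lambda(\psi)=H_\Lambda(\psi^+)+2d\sum_{x\in\Lambda}\psi_x^--\sum_{x\in\Lambda}\sum_{y\sim x}\min(\psi_x^-,\psi_y^-).
\]
Since $e^\delta\int_0^\infty e^{-2ds}\dd s=\eps$, integrating out the negative heights gives
\begin{equation}\label{eq:sos}
\frac{Z^{+,\eps}_\Lambda(t)}{Z_\Lambda}=\EE_\Lambda\exp\Big(\sum_{x\in\Lambda}Y_x\Big),\qquad Y_x=\delta1_{\{\psi_x\le0\}}-\sum_{y\sim x}\min(\psi_x^-,\psi_y^-),
\end{equation}
where $\psi=t-\phi$. This is a continuous counterpart of the representation used by \citet{lacoin}.

\medskip\noindent\textit{Lower bound.} Let $\Lambda=\Lambda_N$ and $\alpha=4d-2$. For adjacent $x,y\in\Lambda$, let $m=\min(\phi_x,\phi_y)$. Let $S$ be the largest value of $\phi^+$ on the separator formed by the other neighbours of $x$ and $y$.

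On $\{m>S\}$, raising both heights by $u\ge0$ increases the energy by exactly $\alpha u$. Given $m>S$, the normalized height $m-S$ is therefore exponential with rate $\alpha$ and independent of all heights off $\{x,y\}$. Consequently, for $t\ge0$,
\[
\PP_\Lambda(m>t)=\EE_\Lambda\big[e^{-\alpha(t-S)}1_{\{m>S,\,S\le t\}}\big]+\PP_\Lambda(m>t,\,S>t)\le e^{-\alpha t}\,\EE_\Lambda e^{\alpha\min(m,S)}.
\]
Since $6d-4>\alpha$, Lemma~\ref{lem:joint} with $k=3$ shows that the last expectation is bounded. Hence $\EE_\Lambda(m-t)^+\le Ce^{-\alpha t}$. Jensen's inequality in \eqref{eq:sos}, Theorem~\ref{thm:tail}$(i)$ and Lemma~\ref{lem:bc}$(ii)$ give
\[
\underline f(\eps)\ge\tfrac12\delta e^{-2dt}-Ce^{-(4d-2)t}.
\]
The choice $e^{-(2d-2)t}=\delta/(4C)$ yields $\underline f(\eps)\ge c\,\delta^{(2d-1)/(d-1)}$.

\medskip\noindent\textit{Upper bound.} Take $\Lambda=B_N$ and $t=0$ in \eqref{eq:sos}. For $x\in B_{N-1}$, let $\PP'$ be the law of the heights at $x$ and its neighbours, given all the others. Put
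\[
p=\PP'(\psi_x\le0),\qquad r=\PP'(\psi_x\le-1,\ \psi_y\le-1\text{ for some }y\sim x).
\]
We claim that, for all $T\ge0$ and all values of the other heights,
\begin{equation}\label{eq:pr}
p\le e^{-2dT}+Ce^{(2d-2)T}r .
\end{equation}
If all neighbouring heights exceed $T$, the density of $\psi_x$ is proportional to $e^{2ds}$ on $(-\infty,T]$. This case contributes at most $e^{-2dT}$ to $p$. For each neighbour $y$, lowering $\psi_x$ by one gives
\[
\PP'(\psi_x\le0,\ \psi_y\le T)\le e^{2d}\,\PP'(\psi_x\le-1,\ \psi_y\le T).
\]
When $\psi_x\le-1$, the conditional density $w$ of $\psi_y$ has logarithmic slope at most $2d-2$ on $(-1,\infty)$, and at most $2d$ everywhere. Hence $\int_{-1}^Tw\le Ce^{(2d-2)T}w(-1)$ and $\int_{-\infty}^{-1}w\ge w(-1)/(2d)$. Summing over $y$ proves \eqref{eq:pr}.

Let $K=4^d$. For small $\delta$, \eqref{eq:pr} gives
\[
\EE'e^{KY_x}\le1+C\delta p-r/2\le1+C\delta e^{-2dT}+r\big\{C'\delta e^{(2d-2)T}-1/2\big\}.
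\]
Choosing $T$ so that the last bracket vanishes, we get $\EE'e^{KY_x}\le1+C\delta^{(2d-1)/(d-1)}$.

Split $B_{N-1}$ into the $K$ residue classes modulo $4\ZZ^d$, and apply H\"older's inequality across the classes in \eqref{eq:sos}. Within a class, the sets formed by a site and its neighbours are disjoint and non-adjacent. The heights on them are thus conditionally independent given the rest. Each site of $B_N\setminus B_{N-1}$ has $Y_x\le\delta$. Therefore
\[
\log\big(Z^{+,\eps}_{B_N}/Z_{B_N}\big)\le C\delta^{(2d-1)/(d-1)}N^d+CN^{d-1},
\]
and Lemma~\ref{lem:bc}$(i)$ completes the proof.
\end{proof}

\subsection{The area potential}
\begin{proof}[Proof of Proposition \ref{prop:area}]
Put $\delta=2d\eps-1$. For $s\ge1$, $1-V'(s)$ lies between two positive multiples of $s^{-2}$. If $t=C_1\delta^{-1/2}$ with $C_1$ large, then
\[
\gamma_t=\eps-\{2dV'(t/2)\}^{-1}\ge\delta/(4d),
\]
and \eqref{eq:lower} gives the lower bound for small $\delta$.

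For the upper bound, let $T=c_1\delta^{-1/2}$ and $\tau=1-V'(T+1)$. Consider the kernel \eqref{eq:kernel} with arbitrary real neighbouring heights.

If one of these heights is at most $T$, then $(\log w)'\le2d-\tau$ on $[-1,0]$, and $(\log w)'\le2d$ everywhere. Hence
\[
\int_{-\infty}^0w\ge\frac{1+e^{-2d}\tau}{2d}\,w(0)\ge\eps\,w(0),
\]
provided that $c_1$ is fixed small enough and $\delta$ is small. If all of the heights exceed $T$, then $(\log w)'\ge2dV'(1)\ge1$ on $[0,T-1]$, so $w(0)\le Ce^{-T}\int_\RR w$.

In both cases $\int w\,\dd\nu_\eps\le(1+Ce^{-T})\int_\RR w$. Replacing $\nu_\eps$ by Lebesgue measure site by site, and using Lemma~\ref{lem:bc}$(i)$, gives $\overline f(\eps)\le Ce^{-T}$.
\end{proof}

\end{document}
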